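\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,xcolor,mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newmdenv[backgroundcolor=black!5,linewidth=0.4pt,skipabove=8pt,skipbelow=8pt]{mainresult}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CC}{\mathbb C}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\title[A short proof of the uniform volume expansion]{A short proof of the uniform large-genus expansion of Weil--Petersson volumes}
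\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15; Secondary 14H10, 37K10, 41A60}
\keywords{Weil--Petersson volume, large genus, Airy series, Sato Grassmannian, Gevrey expansion}

\begin{document}
\begin{abstract}
Wang, Li, Qiu, Wang, Zhong, Chen and Xia expanded the Weil--Petersson volumes $V_{g,n}$ in powers of $1/(2g-1)$, with factorial remainder bounds valid for all $n\ge0$ at once. We give a short proof of their theorem in full. The Kac--Schwarz form of Kontsevich's theorem expresses the cusp generating function exactly as a finite sum of words built from the coefficients of the Airy series. These coefficients grow factorially, so only words with one long letter matter, and two applications of Laplace's method finish the proof. Zograf's constant $1/\sqrt\pi$ comes from Stirling's formula. No recursion for intersection numbers is estimated, and Painlev\'e~I is not used.
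\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $2g-2+n>0$, let $V_{g,n}$ denote the orbifold Weil--Petersson volume of the moduli space of hyperbolic surfaces with genus $g$ and $n$ labeled cusps. By a theorem of Wolpert~\cite{Wolpert},
\[
 V_{g,n}=\frac{(2\pi^2)^{3g-3+n}}{(3g-3+n)!}
 \int_{\overline{\mathcal M}_{g,n}}\kappa_1^{3g-3+n}.
\]
The growth of these numbers was found by Mirzakhani and Zograf~\cite{MZ} for fixed $n$, and by Manin and Zograf~\cite{ManZ} for fixed $g$. Wang, Li, Qiu, Wang, Zhong, Chen and Xia~\cite[Theorem~1.1]{W} recently obtained one large-genus expansion that holds for every $n$. Their proof fills ten sections and four appendices. It estimates a recursion for intersection numbers with arbitrarily many markings, first on the exponential scale and then order by order. It integrates the resulting ratios along a deformation, and it takes the constants of integration from the Stokes data of Painlev\'e~I.

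We derive the same theorem from an exact formula. The external inputs are three classical identities, stated in Subsection~\ref{subsec:inputs}, none of which involves asymptotics. No result of~\cite{W} is assumed.

\subsection{The density parameter}
We start with the functions that enter the leading term; they are those of~\cite[Section~1]{W}. Put
\[
 X(y)=\sqrt y\,J_1(2\sqrt y)=\sum_{j\ge0}\frac{(-1)^jy^{j+1}}{j!\,(j+1)!},
\]
and let $y_0=j_{0,1}^2/4$ be the first positive zero of $X'(y)=J_0(2\sqrt y)$. For $0\le Y<y_0$, let $\Delta=\Delta(Y)$ be the solution in $(0,\pi^2/4-Y]$ of
\begin{equation}\label{eq:Delta}
 \int_0^1X'(v_s)\dd s=0,\qquad v_s=Y+\Delta(1-s^2).
\end{equation}
Define $I$, $\nu$ and $\varpi>0$, as functions of $Y$, by
\begin{equation}\label{eq:functions}
 I=\int_Y^{Y+\Delta}\!X'(v)\sqrt{Y+\Delta-v}\dd v,\qquad
 \nu=\frac{X(Y)\sqrt\Delta}{I},\qquad
 \frac1{\varpi^2}=\frac{\Delta^{3/2}}I\int_0^1(1-s^2)\frac{X(v_s)}{v_s}\dd s.
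\end{equation}
Section~\ref{sec:parameter} shows that these are well defined and that $\nu$ increases from $0$ to $\infty$. Define $\Psi$ by $\Psi(X(Y))=\nu(Y)$. In the notation of~\cite{W}, $Y+\Delta=T$ and $2\nu=\lambda$.

\subsection{The expansion and Zograf's constant}
Throughout, $g\ge2$. Put $h=2g-1$ and
\[
 \mathcal J_h(Y)=\frac{\Gamma(h)\,\varpi(Y)}{\pi\,4^g\sqrt{\pi h}}
 \bigl(\sqrt2\,I(Y)\bigr)^{-h}.
\]
Given $n\ge1$, set $k=n-1$, determine $Y$ by $\nu(Y)=k/h$, and set $x=X(Y)$. The leading terms are
\begin{equation}\label{eq:leading}
 \widehat V_{g,n}=(2\pi^2)^{3g-3+n}\mathcal J_h(Y)
 \Bigl(\frac k{\e x}\Bigr)^k\sqrt{\frac{k}{hx\Psi'(x)}},
 \qquad
 \widehat V_{g,0}=\frac{\Gamma(2g-2)(4\pi^2)^{2g-3}}{\sqrt{\pi g}}.
\end{equation}
When $k=0$, the two factors containing $k$ are replaced by one.

\begin{mainresult}
\begin{theorem}[Uniform expansion]\label{thm:main}
There exist constants $B,C>0$, numbers $\alpha_j$, and functions $\mathcal A_j$ holomorphic on one complex neighborhood of $[0,y_0]$, with
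\[
 \alpha_0=\mathcal A_0=1,\qquad |\alpha_j|+|\mathcal A_j|\le CB^jj!,
\]
and with the following property. Put $A_j(g,0)=\alpha_j$, and $A_j(g,n)=\mathcal A_j(Y)$ for $n\ge1$. Then for all $g\ge2$, $n\ge0$ and $K\ge0$,
\begin{equation}\label{eq:main}
 \biggl|\frac{V_{g,n}}{\widehat V_{g,n}}-\sum_{j=0}^K\frac{A_j(g,n)}{(2g-1)^j}\biggr|
 \le\frac{CB^{K+1}(K+1)!}{(2g-1)^{K+1}}.
\end{equation}
\end{theorem}
\end{mainresult}

The case $K=0$ gives $V_{g,n}/\widehat V_{g,n}=1+O(1/g)$. The case $K=\lfloor h/(2B)\rfloor$ gives an error exponentially small in $g$. Both are uniform in $n$. Estimate~\eqref{eq:main} determines its coefficients (Section~\ref{sec:proof}), so they coincide with those of~\cite{W}. For fixed $n$ we recover the formula conjectured by Zograf~\cite{Zog}.

\begin{corollary}[Zograf's constant]\label{cor:Zograf}
For each $n\ge0$,
\[
 V_{g,n}=\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt{\pi g}}\bigl(1+O_n(1/g)\bigr).
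\]
\end{corollary}

\subsection{Outline of the proof}
We study the cusp generating function
\[
 \Phi_g(x)=\sum_{n\ge0}\frac{V_{g,n}}{(2\pi^2)^{3g-3+n}}\frac{x^n}{n!}
\]
in three steps.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{An exact formula.} Substituting an explicit odd function $\theta_y(z)$ into the two Airy series gives
\[
 \Phi_g'(X(y))=\Res\sum_{j_1+\cdots+j_r=h}(-1)^{r-1}\,T_{j_1}\Pi\,T_{j_2}\Pi\cdots\Pi\,T_{j_r}1 .
\]
Here $\Pi$ discards negative powers of $z$. The operator $T_j$ multiplies the even and odd parts of a function by the $j$th coefficients of the two Airy series, and then divides by $\theta_y^{\,j}$.

\item \textbf{One long letter.} The norm of $T_j$ grows like $\Gamma(j)$. Words without a letter of index close to $h$ are therefore exponentially negligible. The other words add up to one contour integral of $\theta_y^{-h}$, and Laplace's method gives its complete expansion, constant included.

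\item \textbf{Extraction on a circle in the $y$-plane.} Cauchy's formula on $|y|=Y$ and a second use of Laplace's method give $V_{g,n}$. Large $n/g$ needs only a rescaling of the angle. For small $n/g$, Schwarz's lemma turns an expansion in $1/k$ into one in $1/h$.
\end{enumerate}

\subsection{Plan of the paper}
Sections~\ref{sec:exact}, \ref{sec:large} and~\ref{sec:extraction} carry out these steps, and Section~\ref{sec:proof} assembles the theorem. Sections~\ref{sec:parameter} and~\ref{sec:gevrey} state elementary lemmas, which are proved in the two appendices.

\subsection*{Earlier work}\leavevmode\par

\textbf{Fixed cusp count.} The expansion of~\cite{MZ} left the constant undetermined. Guillermit~\cite{Guillermit} proved factorial bounds in the order of expansion for normalized intersection numbers and volume polynomials at fixed $n$. The constant was found in the first version of~\cite{W} and then by Liu and Xu~\cite{LX}. Both arguments deform the problem to Painlev\'e~I.

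\textbf{Airy series and tau functions.} The description of the Kontsevich--Witten tau function by Airy series is due to Kontsevich~\cite{Kon} and Kac and Schwarz~\cite{KS}; see also~\cite{IZ,BY}. The substitution in Section~\ref{sec:exact} is the Grassmannian form of the Virasoro symmetry~\cite{KS,Alex}. It is modeled on the Airy parametrix of Riemann--Hilbert analysis~\cite{DKMVZ}, where our words correspond to the Neumann series of the error term.

\textbf{Factorial growth.} The principle that one large part dominates a factorially weighted sum over compositions is classical~\cite{Bender,Borinsky}. Guo and Yang~\cite{GY} and Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski~\cite{EGGGL} obtained large-genus asymptotics of $\psi$ intersections from exact formulas in Airy series. They allow $O(\log g)$ and boundedly many insertions respectively, whereas a volume involves up to $3g-3+n$ additional insertions. M\"oller and Prado~\cite{MP} use the growth of affine coordinates on the Sato Grassmannian to treat Masur--Veech volumes. Our one-letter word is a contour integral of the kind predicted by instanton calculus~\cite{EGGLS,JR}, and it serves as the comparison model in~\cite{W}.

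\textbf{What is borrowed.} From~\cite{W} we take the leading term, the use of the string and dilaton equations, and the matching argument of Section~\ref{sec:proof}. We also take the positivity of the coefficients of $-\log H$ and its proof by a differential equation~\cite[Lemma~2.2]{W}. Integration over a circle in the $y$-plane appears at fixed genus in~\cite[Section~6]{ManZ}, where the key property of that contour is credited to Zagier. Section~\ref{sec:gevrey} is a small part of the calculus of analytic symbols~\cite{BK,Sj}.

\section{The parameter and a positivity property}\label{sec:parameter}

This section collects the special-function facts used later. Lemma~\ref{lem:parameter} makes all estimates uniform up to $Y=y_0$, and Lemma~\ref{lem:positive} shows that the real saddle points dominate on circles. Both are proved in Appendix~\ref{app:parameter}.

With $(b)_m=b(b+1)\cdots(b+m-1)$, define
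\[
 H(y,w)=\sum_{m\ge0}\frac{X^{(m+1)}(y)}{(5/2)_m}\,w^m,\qquad
 \chi(y)=\frac{yX'(y)}{X(y)}.
\]
The function $H$ is entire, and the beta integral gives
\begin{equation}\label{eq:action}
 \mathcal I(y,w):=\int_y^{y+w}X'(v)\sqrt{y+w-v}\dd v=\tfrac23w^{3/2}H(y,w).
\end{equation}
Thus $I=\mathcal I(Y,\Delta)$. We use the odd functions
\[
 \theta_y(z)=\tfrac23z^3H(y,z^2/2)=2\sum_{d\ge1}\frac{X^{(d)}(y)\,z^{2d+1}}{(2d+1)!!},
 \qquad
 \vartheta_Y(\zeta)=\zeta^3\frac{H(Y,\Delta\zeta^2)}{H(Y,\Delta)},
\]
which are related by
\begin{equation}\label{eq:rescale}
 \theta_Y\bigl(\sqrt{2\Delta}\,\zeta\bigr)=2\sqrt2\,I\,\vartheta_Y(\zeta).
\end{equation}
A \emph{unit} is a function that extends holomorphically to a neighborhood of $[0,y_0]$ and is positive on this closed interval. Write $\delta=y_0-Y$.

\begin{lemma}[The parameter]\label{lem:parameter}
For $0\le Y<y_0$ the root $\Delta(Y)$ exists, is unique and decreases with $Y$, and $H(Y,w)>0$ for $0\le w\le\Delta(Y)$. Moreover:
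\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The functions $\chi/\delta$, $\Delta/\delta$, $I/\delta^{5/2}$, $\varpi/\delta^{1/2}$ and $\delta^2\nu/Y$ are units. One has $\Delta(0)=\pi^2/4$, $I(0)=\pi/4$, $\varpi(0)=1$, and
\begin{equation}\label{eq:logI}
 -YI'/I=\chi\nu.
\end{equation}
\item The function $\vartheta_Y(\zeta)$ is holomorphic for $Y$ near $[0,y_0]$ and $\zeta\in\CC$, with
\[
 \vartheta_Y(1)=1,\qquad\vartheta_Y'(1)=0,\qquad\vartheta_Y''(1)=-4\Delta/\varpi^2,
 \qquad\vartheta_{y_0}(\zeta)=\tfrac12(5\zeta^3-3\zeta^5).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Consequences of positivity]\label{lem:positive}
There is $c>0$ such that the following hold for all real $s$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $|X(Y\e^{\ii s})|\ge X(Y)\,\e^{Y(1-\cos s)/2}$ for $0\le Y\le y_0$.
\item $|H(y,w)|\ge H(Y,\Delta(Y))$ for $|y|\le Y<y_0$ and $|w|\le\Delta(Y)$.
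\item For $0\le Y\le y_0$, the function $\vartheta_Y(\zeta)/\zeta^3$ has no zero in $|\zeta|\le1$, and $|\vartheta_Y(\e^{\ii s/2})|\ge\e^{c(1-\cos s)}$.
\item The function $\delta^3\nu'$ is a unit. In particular, $\nu$ is an increasing bijection from $[0,y_0)$ to $[0,\infty)$.
\end{enumerate}
\end{lemma}

\section{An exact formula in terms of Airy series}\label{sec:exact}

This section is algebraic. Its result is Corollary~\ref{cor:exact}, which is the only fact about moduli spaces used afterwards.

The coefficients of the two Airy series are
\[
 a_j=\frac{\Gamma(j+\frac16)\Gamma(j+\frac56)}{2\pi\,j!}=\frac{(6j)!}{432^j(2j)!\,(3j)!},
 \qquad b_j=\frac{1+6j}{1-6j}\,a_j .
\]
They satisfy $a_{j+1}-b_{j+1}=\frac13(1+6j)a_j=\frac13(1-6j)b_j$. For the formal series $\mathsf a(\theta)=\sum_{j\ge0}a_j\theta^{-j}$ and $\mathsf b(\theta)=\sum_{j\ge0}b_j\theta^{-j}$, this says that
\begin{equation}\label{eq:airy}
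 \mathsf a+2\mathsf a'=\mathsf b+\frac{\mathsf a}{3\theta},\qquad
 \mathsf b+2\mathsf b'=\mathsf a-\frac{\mathsf b}{3\theta}.
\end{equation}
For a Laurent series $\phi$ in $z$, let $\Pi\phi$ be its part with nonnegative exponents, $\Res\phi$ its coefficient of $z^{-1}$, and $\phi^\ev,\phi^\od$ its even and odd parts.

\subsection{Three classical identities}\label{subsec:inputs}
Let $t=(t_0,t_1,\ldots)$, $\partial_d=\partial/\partial t_d$, and
\[
 F_g(t)=\sum_{n}\frac1{n!}\sum_{d_1,\ldots,d_n}t_{d_1}\cdots t_{d_n}
 \int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
 \qquad
 \xi=\sum_{d\ge0}\frac{t_d\,z^{2d+1}}{(2d+1)!!}.
\]
Give $z$ degree $1$ and $t_d$ degree $2-2d$. Then $\xi$ is homogeneous of degree $3$, and $F_g$ is homogeneous of degree $6-6g$ for dimension reasons.

\textbf{String and dilaton equations}~\cite{Witten}. For $g\ge2$,
\begin{equation}\label{eq:string}
 \partial_0F_g=\sum_{d\ge0}t_{d+1}\partial_dF_g,\qquad
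 \partial_1F_g=\sum_{d\ge0}t_d\partial_dF_g+(2g-2)F_g .
\end{equation}

\textbf{Volumes as a specialization}~\cite{KMZ}, \cite[Theorem~4.1]{ManZ}.
\begin{equation}\label{eq:KMZ}
 \Phi_g(x)=F_g(t)\quad\text{at}\quad t_0=x,\quad t_1=0,\quad t_d=\frac{(-1)^d}{(d-1)!}\quad(d\ge2).
\end{equation}

\textbf{Kontsevich's theorem in Kac--Schwarz form}~\cite{Kon,KS}. Let
\[
 W=\CC[z^2]\,\mathsf a(\tfrac23z^3)\oplus\CC[z^2]\,z\,\mathsf b(\tfrac23z^3)\subset\CC((z^{-1})),
\]
and let $\iota$ be the inverse of the bijection $\Pi\colon W\to\CC[z]$. Then
\begin{equation}\label{eq:KS}
 \exp\sum_{g\ge0}F_g(t)=\det\mathsf D,\qquad
 \mathsf D=\e^{-\xi}\,\Pi\,\e^{\xi}\,\iota\quad\text{on }\CC[z][[t]].
\end{equation}
The operator $\mathsf D-1$ is a power series in $t$ without constant term, whose coefficients have finite rank. So $\log\det\mathsf D=\Tr\log\mathsf D$ is well defined.

Our normalization is that of~\cite[Proposition~3.1 and Section~4]{BY}, with $\lambda=-z$. There the determinant is expanded in Schur polynomials. The two forms agree by the Cauchy--Binet and Giambelli formulas, because $\e^{-\xi}\Pi\e^{\xi}z^{-m-1}=\sum_l(-1)^ls_{(m|l)}z^l$, where $s_{(m|l)}$ is the hook Schur polynomial in the coefficients of $\xi$.

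\subsection{First derivatives as sums of words}
Let $\theta$ be an odd power series that begins with an invertible multiple of $z^3$. For positive integers $j$ and $h$, define operators on Laurent series at $z=0$ by
\begin{equation}\label{eq:words}
 T_j\phi=\theta^{-j}\bigl(a_j\phi^\ev+b_j\phi^\od\bigr),\qquad
 G_h=\sum_{r\ge1}(-1)^{r-1}\!\!\sum_{\substack{j_1+\cdots+j_r=h\\ j_1,\ldots,j_r\ge1}}\!\!T_{j_1}\Pi\,T_{j_2}\Pi\cdots\Pi\,T_{j_r}.
\end{equation}
We call the summands of $G_h$ \emph{words} and the $T_j$ their \emph{letters}. For an odd power series $f=\sum f_mz^m$, put
\[
 \Lambda_h[\theta;f]=\sum_{p,q\ge0}f_{p+q+1}\Res\bigl(z^qG_hz^p\bigr).
\]
The sum is finite, since $G_hz^p=O(z^{p-3h})$.

\begin{proposition}\label{prop:exact}
Set $t_0=0$ and $\theta=\frac23z^3-2\xi$. Then, for all $d\ge0$,
\[
 (2d+1)!!\,\partial_dF_g=\Lambda_{2g-1}[\theta;z^{2d+1}].
\]
\end{proposition}

\begin{proof}
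\emph{Step 1: differentiating the determinant.} This step is standard; compare~\cite[Section~3]{SW}. Let $W_t=\e^\xi W[[t]]$. Since $\mathsf D$ is invertible, so is $\Pi\colon W_t\to\CC[z][[t]]$, and its inverse is $\iota_t=\e^\xi\iota\,\mathsf D^{-1}\e^{-\xi}$. From $\Pi z^{2d+1}-z^{2d+1}\Pi=\Pi z^{2d+1}(1-\Pi)$ we get
\[
 (2d+1)!!\,(\partial_d\mathsf D)\,\mathsf D^{-1}=\e^{-\xi}\,\Pi z^{2d+1}(1-\Pi)\iota_t\,\e^{\xi}.
\]
The operator between the two exponentials takes values in polynomials of degree at most $2d$. Taking traces gives
\begin{equation}\label{eq:trace}
 (2d+1)!!\sum_{g\ge0}\partial_dF_g=\sum_{p+q=2d}\Res\bigl(z^q\iota_tz^p\bigr).
\end{equation}

\emph{Step 2: two elements of $W_t$.} Now set $t_0=0$. Then $\xi$ and $\theta$ belong to $z^3\CC[z^2][[t]]$, and $1/\theta$ belongs to $z^{-3}\CC[z^2][[t]]$. Since $\theta^{-j}$ is homogeneous of degree $-3j$, the series $\mathsf a(\theta)$ and $\mathsf b(\theta)$ converge in $\CC((z^{-1}))[[t]]$. Let $\mathsf E=\sum t_d\partial_d$, so that $\mathsf E\xi=\xi$ and $\mathsf E\theta=-2\xi$. By~\eqref{eq:airy},
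\[
 \mathbf u=\e^{-\xi}\begin{pmatrix}\mathsf a(\theta)\\ z\,\mathsf b(\theta)\end{pmatrix}
 \qquad\text{satisfies}\qquad
 \mathsf E\mathbf u=-\begin{pmatrix}\xi/(3\theta)&\xi/z\\ z\xi&-\xi/(3\theta)\end{pmatrix}\mathbf u .
\]
The entries of this matrix lie in $\CC[z^2][[t]]$ and vanish at $t=0$. Also $z^2W\subset W$, and both entries of $\mathbf u$ lie in $W$ at $t=0$. Induction on the ordinary degree in $t$ shows that they lie in $W[[t]]$. Hence $\mathsf a(\theta)$ and $z\,\mathsf b(\theta)$ belong to $W_t$. As $W_t$ is a module over $\CC[z^2][[t]]$, it contains
\[
 \mathsf a(\theta)\phi^\ev+\mathsf b(\theta)\phi^\od=\phi+\sum_{j\ge1}T_j\phi
 \qquad\text{for every }\phi\in\CC[z][[t]].
\]

\emph{Step 3: solving for $\iota_t$.} Take $\phi=z^p-\sum_{l\ge1}\Pi G_lz^p$. Since $G_lz^p$ is homogeneous of degree $p-3l$, each monomial in $t$ occurs in only finitely many of these terms. The identity $G_l=T_l-\sum_{j<l}T_j\Pi G_{l-j}$ gives $\sum_jT_j\phi=\sum_lG_lz^p$. Therefore
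\[
 z^p+\sum_{l\ge1}(1-\Pi)G_lz^p
\]
belongs to $W_t$ and projects to $z^p$, so it equals $\iota_tz^p$. The right side of~\eqref{eq:trace} is thus $\sum_l\Lambda_l[\theta;z^{2d+1}]$. Its $l$th term has degree $2d+1-3l$, while $\partial_dF_g$ has degree $2d+4-6g$. These agree exactly when $l=2g-1$.
\end{proof}

\subsection{Specialization to volumes}
With $h=2g-1$, put
\[
 P_g(y)=\Lambda_h[\theta_y;z].
\]
This is a polynomial in $1/X'(y)$ and the higher derivatives of $X$ at $y$. It is holomorphic on $|y|<y_0$, because $X'(y)=H(y,0)$ has no zero there by Lemma~\ref{lem:positive}(ii).

\begin{corollary}[Exact formula]\label{cor:exact}
Near $y=0$ one has $\Phi_g'(X(y))=P_g(y)$. Moreover,
\[
 (2g-2)\Phi_g(0)=\tfrac12\Lambda_h[\theta_0;\theta_0].
\]
\end{corollary}

\begin{proof}
By homogeneity, $F_g$ is a power series in $t_0,t_1$ whose coefficients are polynomials in the other variables. We may therefore make the substitution of Itzykson and Zuber~\cite{IZ},
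\[
 t_0=x-X(y),\qquad t_1=1-X'(y),\qquad t_d=-X^{(d)}(y)\quad(d\ge2),
\]
in $\CC[[x,y]]$. Here $\partial_yt_0=t_1-1$ and $\partial_yt_d=t_{d+1}$ for $d\ge1$. By the string equation, $F_g(t)$ does not depend on $y$. At $y=0$ it equals $\Phi_g(x)$ by~\eqref{eq:KMZ}. Differentiate in $x$ and put $x=X(y)$. Then $t_0=0$ and $\theta=\theta_y$, and Proposition~\ref{prop:exact} with $d=0$ gives the first formula.

At $x=y=0$, the dilaton equation reads $(2g-2)F_g=\sum_{d\ge1}X^{(d)}(0)\,\partial_dF_g$. Proposition~\ref{prop:exact} turns this into the second formula.
\end{proof}

For example, when $g=2$ the four words $T_3$, $T_1\Pi T_2$, $T_2\Pi T_1$ and $T_1\Pi T_1\Pi T_1$ give $P_2(0)=29/3072$. This is the known value $V_{2,1}=29\pi^8/192$.

The quantity $\Lambda_h[\theta;f]$ is homogeneous of degree $-h$ in $\theta$. It does not change when the variable is dilated in both $\theta$ and $f$. So~\eqref{eq:rescale} gives, for $0\le Y<y_0$,
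\begin{equation}\label{eq:scaled}
 P_g(Y)=\frac{\sqrt{2\Delta}}{(2\sqrt2\,I)^h}\,\Lambda_h[\vartheta_Y;\zeta],\qquad
 (2g-2)\Phi_g(0)=\frac{\sqrt2\,I(0)}{(2\sqrt2\,I(0))^h}\,\Lambda_h[\vartheta_0;\vartheta_0].
\end{equation}

\section{Gevrey sequences and Laplace's method}\label{sec:gevrey}

The two lemmas of this section keep track of the dependence on the truncation order. They are proved in Appendix~\ref{app:gevrey}. From now on, $C$ and $c$ denote positive constants that may vary between occurrences.

Let $h$ run through an infinite set of positive integers. A sequence of holomorphic functions $f_h$ on an open set $U\subset\CC^m$ is \emph{Gevrey} if there are holomorphic functions $f^{(j)}$ and a constant $C$ such that
\begin{equation}\label{eq:gevrey}
 \Bigl|f_h-\sum_{j<J}f^{(j)}h^{-j}\Bigr|\le C^{J+1}J!\,h^{-J}
 \qquad\text{on $U$, for all $h$ and all $J\ge0$}.
\end{equation}
We call $f^{(0)}$ the \emph{leading coefficient}. Letting $h\to\infty$ shows that the $f^{(j)}$ are unique and that $|f^{(j)}|\le C^{j+1}j!$. By uniqueness, a sequence that is Gevrey near each point of a compact set is Gevrey near that set.

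\begin{lemma}[Elementary rules]\label{lem:rules}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Sums and products of Gevrey sequences are Gevrey.
\item A sequence that is uniformly $O(\e^{-ch})$ is Gevrey, with all coefficients zero.
\item For $i\ge0$, let $r_i(\epsilon,\tau)$ be holomorphic and bounded by $C^{i+1}i!$ for $|\epsilon|\le1/(2i+2)$ and $\tau\in U$. If $0<\eta\le\min(1/6,1/(2C))$, then $\sum_{0\le i\le\eta h}h^{-i}r_i(1/h,\tau)$, $h\ge3$, is Gevrey on $U$ with leading coefficient $r_0(0,\tau)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Laplace's method]\label{lem:laplace}
Let $\varphi(s,\tau)$ be holomorphic and $f_h(s,\tau)$ be Gevrey near $[-s_0,s_0]\times\{\tau_0\}$. Suppose that $\varphi(0,\tau)=\partial_s\varphi(0,\tau)=0$ for all $\tau$, and that $\re\varphi(s,\tau_0)\le-cs^2$ on $[-s_0,s_0]$. Let $\sigma(\tau)$ be the principal square root of $-\partial_s^2\varphi(0,\tau)$. Then
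\[
 \sigma(\tau)\sqrt{\frac h{2\pi}}\int_{-s_0}^{s_0}\e^{h\varphi(s,\tau)}f_h(s,\tau)\dd s
\]
is Gevrey near $\tau_0$, with leading coefficient $f^{(0)}(0,\tau)$. Its neighborhood and constant depend on $f_h$ only through the set $U$ and the constant $C$ in~\eqref{eq:gevrey}.
\end{lemma}

Apply Lemma~\ref{lem:laplace} to the integrals
\[
 \frac{\e^h\,\Gamma(h+\beta)}{h^{h+\beta}}=\int_{-\infty}^\infty\e^{h(1+s-\e^s)+\beta s}\dd s,\qquad
 \frac{h^h}{\e^h\,h!}=\frac1{2\pi}\int_{-\pi}^\pi\e^{h(\e^{\ii s}-1-\ii s)}\dd s .
\]
Here $\beta\ge0$ is fixed, and the part $|s|>1$ of the first integral is $O(\e^{-ch})$. With Lemma~\ref{lem:rules} this gives Stirling's formula in the form we need: the sequences
\begin{equation}\label{eq:stirling}
 \mathsf s_h=\frac{h!\,\e^h}{h^h\sqrt{2\pi h}}
 \qquad\text{and}\qquad
 \frac{2\pi a_h}{\Gamma(h)}=\frac{h\,\Gamma(h+\frac16)\Gamma(h+\frac56)}{h!^2}
\end{equation}
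are Gevrey with leading coefficient one. The second is the source of Zograf's constant.

\section{The generating function at large genus}\label{sec:large}

We now estimate the sum of words. Lemma~\ref{lem:words} discards those without a long letter, and Proposition~\ref{prop:large} evaluates the rest. Corollary~\ref{cor:large} records the outcome for use in the last two sections of the proof.

\subsection{Factorial bounds for words}
For $j\ge1$ we have $a_{j+1}/(ja_j)=1+5/(36j(j+1))$, so $a_j/\Gamma(j)$ increases to its limit $1/(2\pi)$. Since $|b_j|\le\frac75a_j$,
\begin{equation}\label{eq:letters}
 |a_j|,\ |b_j|\le\tfrac14\Gamma(j)\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{lem:words}
Suppose that $\|\Pi\|\le1$ and $\|T_j\|\le\frac14\Gamma(j)\mu^{-j}$ for all $j\ge1$, as operators on some normed space. Then the norms of the words of $G_h$ have sum at most $\frac13\Gamma(h)\mu^{-h}$. For $0<\eta<1$, the words whose letters all have index less than $(1-\eta)h$ contribute at most $2^{-\eta h/2}\Gamma(h)\mu^{-h}$.
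\end{lemma}

\begin{proof}
Let $\gamma_h$ be the sum of $\prod_l\frac14\Gamma(j_l)$ over all compositions $j_1+\cdots+j_r=h$. Then
\[
 \gamma_h=\frac{\Gamma(h)}4+\sum_{j=1}^{h-1}\frac{\Gamma(j)}4\gamma_{h-j},
 \qquad
 \Gamma(j)\Gamma(h-j)=\frac{\Gamma(h)}{h-1}\binom{h-2}{j-1}^{-1}.
\]
Induction gives $\gamma_h\le(\frac14+\frac1{12})\Gamma(h)=\frac13\Gamma(h)$.

If every part is less than $(1-\eta)h$, the first partial sum $j$ that is at least $\eta h/2$ is less than $(1-\eta/2)h$. For such $j$, the binomial coefficient is at least $2^{\min(j,h-j)-1}\ge2^{\eta h/2-1}$. These compositions therefore contribute at most $\sum_j\gamma_j\gamma_{h-j}\le\frac29\,2^{-\eta h/2}\Gamma(h)$, where $j$ runs over this range.
\end{proof}

By~\eqref{eq:letters}, the lemma applies in $L^2$ of a circle $|z|=\rho$, with $\mu=\min_{|z|=\rho}|\theta|$. If $\theta/z^3$ is holomorphic and nonzero on $|z|\le\rho$, the Laurent expansions in~\eqref{eq:words} are Fourier expansions on that circle.

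\subsection{Words with one long letter}

\begin{proposition}\label{prop:large}
Let $f$ be an odd entire function with $f(1)=1$. Then
\[
 L_h^f(Y)=\frac{2\pi\sqrt{2\pi h}}{\Gamma(h)}\,\frac{\sqrt\Delta}{\varpi}\,\Lambda_h[\vartheta_Y;f],
 \qquad h=3,5,7,\ldots,
\]
is Gevrey near $[0,y_0]$, with leading coefficient one.
\end{proposition}

\begin{proof}
Write $\vartheta=\vartheta_Y$. By Lemma~\ref{lem:positive}(iii), there are $R>1$ and a neighborhood $\Omega$ of $[0,y_0]$ such that $|\vartheta/\zeta^3|$ lies between two positive constants for $|\zeta|\le R^2$ and $Y\in\Omega$.

\emph{Step 1: the short pieces of a word.} Consider the Banach algebra of Laurent series with norm $\|\phi\|=\sum|\phi_m|R^{|m|}$. In it, $\vartheta$ and $1/\vartheta$ are bounded uniformly for $Y\in\Omega$. For the pairing $\Res(\psi\phi)$, the transposes of our operators are
\[
 \Pi^{\mathsf t}=1-\Pi,\qquad
 T_j^{\mathsf t}\psi=a_j(\vartheta^{-j}\psi)^\od+b_j(\vartheta^{-j}\psi)^\ev .
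\]
Lemma~\ref{lem:words} applies to the operators and to their transposes, with $1/\mu=\|1/\vartheta\|$. Put $\phi_{0,p}=\zeta^p$ and $\psi_{0,q}=\zeta^q$, and for $i\ge1$ put
\[
 \phi_{i,p}=-\Pi G_i\zeta^p,\qquad\psi_{i,q}=-(1-\Pi)G_i^{\mathsf t}\zeta^q .
\]
These functions are holomorphic in $Y$, and
\begin{equation}\label{eq:short}
 \|\phi_{i,p}\|\le C^ii!\,R^p,\qquad\|\psi_{i,q}\|\le C^ii!\,R^q .
\end{equation}

\emph{Step 2: words with a long letter.} Let $0<\eta<1/2$. A word has at most one letter $T_{h-i}$ with $i\le\eta h$. Summing over what stands to its left and to its right, we find that the words with such a letter contribute to $\Lambda_h[\vartheta;f]$ the amount
\[
 \sum_{i\le\eta h}\ \sum_{i_1+i_2=i}\ \sum_{p,q}f_{p+q+1}\Res\bigl(\psi_{i_1,q}\,T_{h-i}\,\phi_{i_2,p}\bigr)
 =a_h\Res\bigl(\vartheta^{-h}E_h\bigr),
\]
where
\begin{equation}\label{eq:amplitude}
 E_h=\sum_{i\le\eta h}\frac{a_{h-i}}{a_h}\,\vartheta^i\sum_{i_1+i_2=i}\ \sum_{p,q}f_{p+q+1}\,\psi_{i_1,q}
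 \Bigl(\phi_{i_2,p}^\ev+\frac{b_{h-i}}{a_{h-i}}\,\phi_{i_2,p}^\od\Bigr).
\end{equation}
With $\epsilon=1/h$,
\[
 h^i\,\frac{a_{h-i}}{a_h}=\prod_{l=1}^i\frac{1-(l-1)\epsilon}{(1-(l-\frac16)\epsilon)(1-(l-\frac56)\epsilon)},
 \qquad
 \frac{b_{h-i}}{a_{h-i}}=-\frac{1-(i-\frac16)\epsilon}{1-(i+\frac16)\epsilon}.
\]
On $|\epsilon|\le1/(2i+2)$ these rational functions are bounded by $6^i$ and $3$. The sum $\sum_{p,q}|f_{p+q+1}|R^{p+q}$ is finite because $f$ is entire. By~\eqref{eq:short} and Lemma~\ref{lem:rules}(iii), we can fix $\eta$ so that $E_h$ is Gevrey on $\{1/R<|\zeta|<R\}\times\Omega$. Its leading coefficient is
\[
 \sum_{p,q}f_{p+q+1}\,\zeta^q(-\zeta)^p=f(\zeta)/\zeta .
\]

\emph{Step 3: the other words.} Apply Lemma~\ref{lem:words} in $L^2$ of the unit circle. The remaining words contribute $O(2^{-\eta h/2}\Gamma(h)\mu^{-h})$, where $\mu=\min_{|\zeta|=1}|\vartheta|$. By Lemma~\ref{lem:positive}(iii), $\mu=1$ for $Y\in[0,y_0]$. Shrink $\Omega$ so that $\mu\ge2^{-\eta/4}$ on it. The contribution to $L_h^f$ is then $O(\e^{-ch})$.

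\emph{Step 4: the saddle point.} Since $h$ is odd, $\vartheta^{-h}$ is odd, and only the even part of $E_h$ contributes to the residue. The two halves of the unit circle then contribute equally, so
\[
 \Res\bigl(\vartheta^{-h}E_h\bigr)=\frac1{2\pi}\int_{-\pi}^\pi\e^{h\varphi(s,Y)}\,\e^{\ii s/2}E_h^\ev(\e^{\ii s/2})\dd s,
 \qquad\varphi(s,Y)=-\log\vartheta_Y(\e^{\ii s/2}).
\]
By Lemma~\ref{lem:parameter}(ii), $\varphi$ and $\partial_s\varphi$ vanish at $s=0$, and $-\partial_s^2\varphi(0,Y)=\Delta/\varpi^2$. By Lemma~\ref{lem:positive}(iii), $\re\varphi\le-cs^2$ on $[-\pi,\pi]$ for $Y\in[0,y_0]$. Lemma~\ref{lem:laplace} shows that $\sqrt{2\pi h}\,(\sqrt\Delta/\varpi)\Res(\vartheta^{-h}E_h)$ is Gevrey near $[0,y_0]$, with leading coefficient $f(1)=1$. Multiplying by the second sequence in~\eqref{eq:stirling} completes the proof.
\end{proof}

Write $L_h$ for $L_h^f$ with $f(\zeta)=\zeta$.

\begin{corollary}\label{cor:large}
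On a neighborhood of $[0,y_0]$ independent of $g$, with $y_0$ removed,
\begin{equation}\label{eq:Pg}
 P_g(y)=\mathcal J_h(y)L_h(y).
\end{equation}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:crude}
 |P_g(y)|\le C\sqrt h\,\mathcal J_h(Y)\qquad(|y|\le Y<y_0).
\end{equation}
Finally,
\begin{equation}\label{eq:closed}
 V_{g,0}/\widehat V_{g,0}=\sqrt{1+1/h}\;L_h^{\vartheta_0}(0).
\end{equation}
\end{corollary}

\begin{proof}
On $[0,y_0)$, identity~\eqref{eq:Pg} is the first formula in~\eqref{eq:scaled}. It extends by analytic continuation, since $\mathcal J_h$ is the integer power $(y_0-y)^{(1-5h)/2}$ times powers of fixed units and a constant.

For~\eqref{eq:crude}, let $\rho=\sqrt{2\Delta(Y)}$. By Lemma~\ref{lem:positive}(ii), $\theta_y/z^3$ has no zero in $|z|\le\rho$, and $|\theta_y|\ge2\sqrt2\,I(Y)$ on $|z|=\rho$. Lemma~\ref{lem:words} gives $|P_g(y)|\le\frac13\rho\,\Gamma(h)(2\sqrt2\,I(Y))^{-h}$. This proves~\eqref{eq:crude}, because $\rho/\varpi$ is a unit.

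The values at $Y=0$ in Lemma~\ref{lem:parameter}(i) give
\begin{equation}\label{eq:V1}
 \widehat V_{g,1}=(2\pi^2)^{3g-2}\mathcal J_h(0)=\frac{\Gamma(2g-1)(4\pi^2)^{2g-2}}{\sqrt{\pi h/2}}.
\end{equation}
They also turn the second formula in~\eqref{eq:scaled} into $(2g-2)\Phi_g(0)=\frac12\mathcal J_h(0)L_h^{\vartheta_0}(0)$. Since $V_{g,0}=(2\pi^2)^{3g-3}\Phi_g(0)$ and $2g=h+1$, we obtain~\eqref{eq:closed}.
\end{proof}

\section{Passing to a given number of cusps}\label{sec:extraction}

It remains to extract the coefficient in
\begin{equation}\label{eq:coefficient}
 V_{g,n}=(2\pi^2)^{3g-3+n}\,k!\,[u^k]\Phi_g'(u),\qquad k=n-1 .
\end{equation}
We treat two overlapping ranges of $Y$. Say that \emph{the expansion holds on} a closed interval $\mathcal K\subset[0,y_0]$ if there are functions $\mathcal A_0=1,\mathcal A_1,\ldots$, holomorphic on one neighborhood of $\mathcal K$ and satisfying $|\mathcal A_j|\le C^{j+1}j!$ there, such that
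\begin{equation}\label{eq:holds}
 \Bigl|\frac{V_{g,n}}{\widehat V_{g,n}}-\sum_{j<J}\mathcal A_j(Y)h^{-j}\Bigr|\le C^{J+1}J!\,h^{-J}
\end{equation}
for all $J\ge0$, $g\ge2$ and $n\ge1$ with $Y\in\mathcal K$.

\subsection{Density bounded below}

\begin{proposition}\label{prop:dense}
The expansion holds on $[Y_1,y_0]$ for every $Y_1\in(0,y_0)$.
\end{proposition}

\begin{proof}
Substitute $u=X(y)$ in~\eqref{eq:coefficient}. By Corollary~\ref{cor:exact} and Lemma~\ref{lem:positive}(i),
\[
 [u^k]\Phi_g'(u)=\frac1{2\pi\ii}\oint_{|y|=Y}\frac{P_g(y)\chi(y)}{X(y)^k}\,\frac{\mathrm dy}y .
\]
Put $y=Y\e^{\ii\delta s}$, where $\delta=y_0-Y$. Since $x\Psi'(x)=Y\nu'(Y)/\chi(Y)$, division by~\eqref{eq:leading} gives
\begin{equation}\label{eq:ratio}
 \frac{V_{g,n}}{\widehat V_{g,n}}=\mathsf s_k\,\sigma\sqrt{\frac h{2\pi}}
 \int_{-\pi/\delta}^{\pi/\delta}\frac{P_g(y)}{\mathcal J_h(Y)}\Bigl(\frac{X(Y)}{X(y)}\Bigr)^k\frac{\chi(y)}{\chi(Y)}\dd s,
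 \qquad\sigma^2=\delta^2\,Y\chi(Y)\nu'(Y).
\end{equation}
By Lemmas~\ref{lem:parameter}(i) and~\ref{lem:positive}(iv), $\sigma^2/Y$ is a unit.

\emph{The central part.} Use~\eqref{eq:Pg}, \eqref{eq:logI} and $k=h\nu(Y)$. For small $s$ the integrand equals
\[
 \e^{h\varphi(s,Y)}\,\frac{\varpi(y)\chi(y)}{\varpi(Y)\chi(Y)}\,L_h(y),
 \qquad
 \varphi(0,Y)=0,\qquad\partial_s\varphi=\ii\delta\,\chi(y)\bigl(\nu(y)-\nu(Y)\bigr).
\]
We now regard $Y$ as a free complex variable. The function
\[
 \varrho=\frac{y_0-y}\delta=1-Y\,\frac{\e^{\ii\delta s}-1}\delta
\]
is entire in $(s,Y)$ and equals one at $s=0$. Up to units evaluated at $y$, the functions $\chi(y)$, $\varpi(y)$ and $\nu(y)$ are $\delta\varrho$, $(\delta\varrho)^{1/2}$ and $y(\delta\varrho)^{-2}$. All powers of $\delta$ therefore cancel, both in $\partial_s\varphi$ and in the quotient multiplying $L_h$. So $\varphi$ is holomorphic and the amplitude is Gevrey near $\{0\}\times[Y_1,y_0]$, including the endpoint $y_0$.

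At $s=0$ we have $\partial_s\varphi=0$ and $-\partial_s^2\varphi=\sigma^2$. Hence $\re\varphi\le-cs^2$ on $[-s_0,s_0]\times[Y_1,y_0]$ for some small $s_0\in(0,1)$. By Lemma~\ref{lem:laplace}, the part $|s|\le s_0$ of~\eqref{eq:ratio}, without the factor $\mathsf s_k$, is Gevrey near $[Y_1,y_0]$ with leading coefficient one.

\emph{The tails.} For the actual value of $Y$ we have $k=h\nu(Y)\ge ch\delta^{-2}$. Lemma~\ref{lem:positive}(i) then gives $|X(Y)/X(y)|^k\le\e^{-chs^2}$ for $|s|\le\pi/\delta$. The function $\chi$ is holomorphic near the disk $|y|\le y_0$, and $\chi(Y)\ge c\delta$, so $|\chi(y)/\chi(Y)|\le C(1+|s|)$. With~\eqref{eq:crude}, the part $|s|>s_0$ is at most
\[
 Ch\int_{s_0}^\infty(1+s)\,\e^{-chs^2}\dd s,
\]
which is exponentially small in $h$, uniformly in $Y$.

\emph{The Stirling factor.} We have $1/k=\nu(Y)^{-1}/h$, and $1/\nu$ is holomorphic near $[Y_1,y_0]$. So~\eqref{eq:stirling} gives $\mathsf s_k$ an expansion of the form~\eqref{eq:holds}. The estimates proving Lemma~\ref{lem:rules}(i) and~(ii) are pointwise, and they combine the three pieces into~\eqref{eq:holds}.
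\end{proof}

\subsection{Small density}
When $k$ is small compared with $h$, Laplace's method produces powers of $1/k$ only. In~\cite{W} this difficulty is handled by a change of variables due to Temme~\cite{Temme}. We use Schwarz's lemma instead.

Near zero, take $x=X(Y)$ as the coordinate and put $S(x)=\log(I(0)/I(Y))$. By Lemma~\ref{lem:parameter}(i), $xS'(x)=\Psi(x)$ and $S(x)=2x+O(x^2)$. Formula~\eqref{eq:Pg} becomes
\begin{equation}\label{eq:small}
 \Phi_g'(x)=\mathcal J_h(0)\,\e^{hS(x)}f_h(x),\qquad f_h=\varpi L_h,
\end{equation}
and $f_h$ is Gevrey on a disk $U$ about zero, with leading coefficient $\varpi$.

Let $f$ be holomorphic on $U$, with supremum norm $\|f\|<\infty$. For an integer $k\ge1$ and small \emph{complex} $x\ne0$, put $\hat h=k/\Psi(x)$ and
\begin{equation}\label{eq:Ek}
 \mathcal E_kf(x)=\sqrt{\frac{x\Psi'(x)}{\Psi(x)}}\;\Bigl(\frac{\e x}k\Bigr)^k\e^{-\hat hS(x)}\;k!\,[u^k]\bigl(\e^{\hat hS(u)}f(u)\bigr).
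\end{equation}

\begin{lemma}\label{lem:schwarz}
There are a disk about zero and a constant $C$, both independent of $f$, and holomorphic functions $D_jf$ on this disk, such that for all $k\ge1$ and $j,J\ge0$,
\[
 |D_jf|\le C^{j+1}j!\,\|f\|,\qquad
 \Bigl|\mathcal E_kf-\sum_{j<J}(D_jf)\,\hat h^{-j}\Bigr|\le C^{J+1}J!\,|\hat h|^{-J}\|f\| .
\]
Moreover $D_0f=f$, and $D_jf(0)=0$ for $j\ge1$.
\end{lemma}

\begin{proof}
Assume $\|f\|=1$. Cauchy's formula on the circle $u=x\e^{\ii s}$ gives
\[
 \mathcal E_kf(x)=\mathsf s_k\,\sigma\sqrt{\frac k{2\pi}}\int_{-\pi}^\pi\e^{k\varphi(s,x)}f(x\e^{\ii s})\dd s,
 \qquad\varphi(s,x)=\frac{S(x\e^{\ii s})-S(x)}{\Psi(x)}-\ii s,
\]
where $\sigma^2=x\Psi'/\Psi=-\partial_s^2\varphi(0,x)$. The phase is holomorphic at $x=0$, where it equals $\e^{\ii s}-1-\ii s$. By Lemma~\ref{lem:laplace} and~\eqref{eq:stirling}, $\mathcal E_kf$ is Gevrey in the index $k$ on a fixed disk:
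\begin{equation}\label{eq:ink}
 \Bigl|\mathcal E_kf-\sum_{j<J}e_j\,k^{-j}\Bigr|\le C^{J+1}J!\,k^{-J},\qquad e_0=f .
\end{equation}

We claim that the remainder in~\eqref{eq:ink} vanishes to order at least $J$ at $x=0$. Factoring out $\e^{2\hat hu}$ gives
\[
 \frac{k!}{(2\hat h)^k}[u^k]\bigl(\e^{\hat hS}f\bigr)
 =\sum_{m\ge0}\frac{k(k-1)\cdots(k-m+1)}{(2\hat h)^m}\,[u^m]\bigl(\e^{\hat h(S(u)-2u)}f(u)\bigr).
\]
Since $S(u)-2u=O(u^2)$, the last coefficient is a polynomial in $\hat h$ of degree at most $m/2$. Only the terms with $l\le m\le2l$ contribute to the power $\hat h^{-l}$. The sum is therefore $\sum_{l\ge0}p_l(k)\hat h^{-l}$, where the $p_l$ are polynomials and $p_l(0)=0$ for $l\ge1$. Substitution in~\eqref{eq:Ek} gives
\[
 \mathcal E_kf(x)=\sigma(x)\,\e^{k\omega(x)}\sum_{l\ge0}\frac{p_l(k)}{k^l}\,\Psi(x)^l,
 \qquad\omega=1-\frac S\Psi+\log\frac{2x}\Psi=O(x).
\]
Consequently $[x^m]\mathcal E_kf$ is a Laurent polynomial in $k$, and a power $k^{-j}$ with $j\ge1$ occurs in it only if $j<m$.

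A Laurent polynomial equals its asymptotic expansion at infinity. Comparing with~\eqref{eq:ink}, which is uniform in $x$, we obtain the exact identities
\[
 [x^m]\mathcal E_kf=\sum_{j\ge0}k^{-j}[x^m]e_j,\qquad [x^m]e_j=0\quad(j\ge1,\ m\le j).
\]
This proves the claim, and it shows that $e_j=O(x^{j+1})$ for $j\ge1$.

Put $D_jf=e_j/\Psi^j$. On a small disk $|x|\le|\Psi(x)|$, so Schwarz's lemma bounds $D_jf$ by $C^{j+1}j!$. It also improves the right side of~\eqref{eq:ink} by a factor $(C|\Psi(x)|)^J$. As $\Psi(x)/k=1/\hat h$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:sparse}
The expansion holds on $[0,Y_2]$ for some $Y_2\in(0,y_0)$.
\end{proposition}

\begin{proof}
Choose $Y_2$ so that $X(Y_2)$ lies in the disk of Lemma~\ref{lem:schwarz}. Let $k\ge1$. At $x=X(Y)$ we have $\hat h=h$, and \eqref{eq:leading}, \eqref{eq:coefficient} and~\eqref{eq:small} give
\[
 V_{g,n}/\widehat V_{g,n}=\mathcal E_kf_h(x)/\varpi(Y).
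\]
Write $f_h=\sum_{i<J}f^{(i)}h^{-i}+r$ as in~\eqref{eq:gevrey}. Apply Lemma~\ref{lem:schwarz} to $f^{(i)}$ with $J-i$ terms, and to $r$ with no terms. Since $i!\,(J-i)!\le J!$, we obtain~\eqref{eq:holds} with
\[
 \mathcal A_j=\varpi^{-1}\sum_{i+l=j}D_lf^{(i)},\qquad\mathcal A_0=1,\qquad|\mathcal A_j|\le C^{j+1}j! .
\]
If $k=0$, then $Y=0$, $V_{g,1}/\widehat V_{g,1}=f_h(0)$ and $\mathcal A_j(0)=f^{(j)}(0)$. So~\eqref{eq:holds} holds in this case too.
\end{proof}

\section{The expansion for all cusp counts}\label{sec:proof}

We now join the two ranges and add the case $n=0$. We then compare a first-order coefficient with the values in~\cite{W}.

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the coefficients in~\eqref{eq:holds} are unique. Suppose that two families of continuous functions satisfy it on a nondegenerate interval and agree below order $j$. Subtract the two estimates with $J=j+1$. The $j$th functions then differ by $O(1/h)$ at all points $\nu^{-1}(k/h)$ of the interval. These points become dense as $h\to\infty$, so the $j$th functions agree as well.

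Take $Y_2$ from Proposition~\ref{prop:sparse}, and take $Y_1=Y_2/2$ in Proposition~\ref{prop:dense}. We may assume that both neighborhoods are convex. The two families agree on $[Y_1,Y_2]$, hence on the intersection of the neighborhoods. They therefore define one holomorphic family near $[0,y_0]$, and~\eqref{eq:holds} with $J=K+1$ is~\eqref{eq:main} for all $n\ge1$.

For $n=0$, the right side of~\eqref{eq:closed} is a Gevrey sequence with leading coefficient one, by Proposition~\ref{prop:large} and Lemma~\ref{lem:rules}. Let the $\alpha_j$ be its coefficients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zograf}]
For $n=0$ and $n=1$, use~\eqref{eq:leading} and~\eqref{eq:V1}. For fixed $k\ge1$ we have $x=k/(2h)+O(h^{-2})$, so $\e^{hS(x)}(k/(\e x))^k=(2h)^k(1+O(1/h))$. Thus $\widehat V_{g,n}=(4\pi^2h)^{n-1}\widehat V_{g,1}(1+O_n(1/g))$. Now apply~\eqref{eq:V1} and Theorem~\ref{thm:main} with $K=0$.
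\end{proof}

\subsection{The first correction}
This computation is not needed for the proof. Take $f(\zeta)=\zeta$ in~\eqref{eq:amplitude} and keep the terms $i=0,1$. Since $a_1=5/36$ and $2\pi a_h/\Gamma(h)=1-5/(36h)+O(h^{-2})$,
\[
 \frac{2\pi a_h}{\Gamma(h)}E_h=1-\frac5{18h}\,\vartheta_Y\,(1-\Pi)\vartheta_Y^{-1}+O(h^{-2}).
\]
Let $\ell_m$ be the $m$th derivative of $-\log\vartheta_Y$ at $\zeta=1$. Adding the first saddle-point correction gives
\[
 L^{(1)}(Y)=\frac{\ell_4}{8\ell_2^2}-\frac{5\ell_3^2}{24\ell_2^3}-\frac5{18}\bigl((1-\Pi)\vartheta_Y^{-1}\bigr)(1).
\]
For $\vartheta_0=(\sin\pi\zeta-\pi\zeta\cos\pi\zeta)/\pi$ this equals $\frac16-\frac5{3\pi^2}$, and for $\vartheta_{y_0}$ it equals $-\frac1{20}$. Both values agree with~\cite[Sections~8 and~11]{W}, where the first comes from the fixed-cusp expansion and the second from Painlev\'e~I.

\section{Concluding remarks}

We have reproved Theorem~1.1 and Corollary~1.2 of~\cite{W}. The results of that paper on adjacent coefficients and on random surfaces require further arguments, which we have not revisited.

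Our estimates see only the dominant saddle points $\zeta=\pm1$, because the words without a long letter are bounded in absolute value. They therefore do not settle the question of Borel summability raised in~\cite{W}. Since Corollary~\ref{cor:exact} is exact, a closer study of those words may be a way to approach it.

\appendix

\section{Proofs for the parameter and for positivity}\label{app:parameter}

We use the classical inequalities $j_{0,1}<\pi<j_{1,1}$ for the first zeros of $J_0$ and $J_1$. They give $y_0<\pi^2/4$ and $X''(y)=-X(y)/y<0$ on $[0,\pi^2/4]$.

\subsection{Proof of Lemma~\ref{lem:parameter}}
Put $Q(Y,w)=\int_0^1X'(Y+w(1-s^2))\dd s$. Differentiation of~\eqref{eq:action} and termwise integration of the series for $X'$ give
\begin{equation}\label{eq:derivatives}
 \partial_w\mathcal I=\sqrt w\,Q,\qquad
 \partial_Y\mathcal I=\partial_w\mathcal I-X'(Y)\sqrt w,\qquad
 Q(0,w)=\frac{\sin2\sqrt w}{2\sqrt w}.
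\end{equation}
On the triangle $Y,w\ge0$, $Y+w\le\pi^2/4$, we have $\partial_YQ<\partial_wQ<0$. Since $Q(0,\pi^2/4)=0$, it follows that $Q\le0$ on the edge $Y+w=\pi^2/4$. Also $Q(Y,0)=X'(Y)$ is positive for $Y<y_0$ and zero at $y_0$. So $Q(Y,\cdot)$ has exactly one zero $\Delta(Y)$ in the triangle for each $Y\in[0,y_0]$, with $\Delta(0)=\pi^2/4$ and $\Delta(y_0)=0$. By the implicit function theorem, $\Delta$ is holomorphic near $[0,y_0]$, with
\[
 \Delta'=-\partial_YQ/\partial_wQ<0,\qquad\Delta'(y_0)=-\tfrac32 .
\]
Thus $\Delta/\delta$ is a unit, and so are $X'/\delta$, $X/Y$ and $\chi/\delta$. For $Y<y_0$, the function $\mathcal I(Y,\cdot)$ increases from zero on $[0,\Delta]$, and $H(Y,0)=X'(Y)>0$. Hence $H(Y,w)>0$ on that interval.

The function $H(Y,\Delta\zeta^2)$ vanishes identically at $Y=y_0$. Its quotient by $\delta$ is therefore holomorphic, with value $-X''(y_0)(1-\frac35\zeta^2)$ at $Y=y_0$. It follows that $H(Y,\Delta)/\delta$ is a unit, that $\vartheta_Y$ is holomorphic in $Y$, and that $\vartheta_{y_0}$ is as stated. The remaining units are read off from
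\[
 I=\tfrac23\Delta^{3/2}H(Y,\Delta),\qquad
 \varpi^2=\frac{I}{-\Delta^{3/2}\,\partial_wQ(Y,\Delta)},\qquad
 \nu=\frac{X\sqrt\Delta}I .
\]
At $w=\Delta$, formula~\eqref{eq:derivatives} gives $\partial_w\mathcal I=0$ and $\partial_w^2\mathcal I=\sqrt\Delta\,\partial_wQ$. Since $\vartheta_Y(\zeta)=\mathcal I(Y,\Delta\zeta^2)/I$ near $\zeta=1$, this yields the derivatives in~(ii). It also gives $I'=-X'\sqrt\Delta$, which is~\eqref{eq:logI}. Finally, $I(0)=\frac12\int_0^{\pi^2/4}\sin2\sqrt w\dd w=\pi/4$ and $\partial_wQ(0,\pi^2/4)=-2/\pi^2$, so $\varpi(0)=1$.\qed

\subsection{Proof of Lemma~\ref{lem:positive}}
We first show that the Taylor series
\[
 N(y)=\log\frac y{X(y)}=\frac y2+\cdots,\qquad
 M(y,w)=-\log H(y,w)=y+\frac25w+\cdots
\]
have nonnegative coefficients. For $b>0$, the function $\phi_b(w)=\sum_m(-w)^m/(m!\,(b)_m)$ solves $w\phi''+b\phi'+\phi=0$. So $\ell=-\phi_b'/\phi_b$ solves $w\ell'+b\ell=1+w\ell^2$, and its Taylor coefficients are positive by induction. As $X(y)/y=\phi_2(y)$ and $H(0,w)=\phi_{5/2}(w)$, this settles $N$ and $M(0,w)$.

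The series for $H$ gives $\partial_yH=\partial_wH+\frac3{2w}(H-H(y,0))$, that is,
\[
 \partial_yM=\partial_wM+\frac3{2w}\bigl(\e^{M-M(y,0)}-1\bigr).
\]
If the coefficients of $M$ are nonnegative up to degree $l$ in $y$, this equation shows that they are nonnegative in degree $l+1$. This is the argument of~\cite[Lemma~2.2]{W}.

We have $X(y)/y>0$ on $[0,y_0]$. For $Y<y_0$ we also have $H(rY,r\Delta(Y))>0$ for $0\le r\le1$, by Lemma~\ref{lem:parameter} and because $\Delta$ decreases. By Pringsheim's theorem, $N$ converges beyond $y_0$, and $M$ converges at $(rY,r\Delta(Y))$ for some $r>1$.

Part~(i) is now the inequality $N(Y)-\re N(Y\e^{\ii s})\ge\frac12Y(1-\cos s)$, and~(ii) is the inequality $\re M(y,w)\le M(Y,\Delta)$. In the same way, for $Y<y_0$,
\[
 \log|\vartheta_Y(\e^{\ii s/2})|=M(Y,\Delta)-\re M(Y,\Delta\e^{\ii s})\ge\Delta\,\partial_wM(Y,0)\,(1-\cos s).
\]
Here $\Delta\,\partial_wM(Y,0)=-\frac25\Delta X''/X'$ is a unit. This gives the inequality in~(iii), also at $y_0$ by continuity. The absence of zeros follows from~(ii) and the formula for $\vartheta_{y_0}$.

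For~(iv), let $0<Y<y_0$ and $\mathscr D=Y\,\mathrm d/\mathrm dY$. The function
\[
 -\log\mathcal I(Y,w)-Y=(M-Y)-\tfrac32\log w+\log\tfrac32
\]
is convex in $(\log Y,\log w)$, because $M-Y$ has nonnegative coefficients. Its $w$-derivative vanishes on the curve $w=\Delta(Y)$, so its second derivative along that curve is a value of its Hessian form. By~\eqref{eq:logI}, this means $\mathscr D(\chi\nu)\ge Y>0$. The function $\chi=1-\mathscr DN$ is positive and decreasing, so $\nu'>0$ on $(0,y_0)$. Finally, $\nu=Y\delta^{-2}\upsilon$ for a unit $\upsilon$. Hence $\delta^3\nu'=2Y\upsilon+\delta(Y\upsilon)'$ is holomorphic near $[0,y_0]$ and positive at both endpoints.\qed

\section{Proofs for Gevrey sequences}\label{app:gevrey}

\subsection{Proof of Lemma~\ref{lem:rules}}
Let $\mathcal R_J(f)$ be the difference on the left of~\eqref{eq:gevrey}. Sums are clear, and products follow from
\[
 \mathcal R_J(f\tilde f)=\mathcal R_J(f)\,\tilde f_h+\sum_{j<J}f^{(j)}h^{-j}\,\mathcal R_{J-j}(\tilde f)
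\]
and $j!\,(J-j)!\le J!$. Part~(ii) follows from $\e^{-ch}\le J!\,(ch)^{-J}$.

For~(iii), let $r_{i,l}$ be the coefficient of $\epsilon^l$ in $r_i$, and put $f^{(j)}=\sum_{i+l=j}r_{i,l}$. Cauchy's estimate gives $|r_{i,l}|\le C^{i+1}i!\,(2i+2)^l$. We claim that, for $i<J$,
\[
 \Bigl|\mathbf 1_{i\le\eta h}\,h^{-i}r_i(1/h,\tau)-\sum_{l<J-i}r_{i,l}\,h^{-i-l}\Bigr|
 \le(J+1)\,C^{i+1}i!\,\Bigl(\frac{i+1}\eta\Bigr)^{J-i}h^{-J}.
\]
If $i\le\eta h$, then $1/h\le1/(2i+2)$, and the claim is Schwarz's lemma for the Taylor remainder. If $i>\eta h$, it follows term by term from $h<(i+1)/\eta$. Since $i!\,(i+1)^{J-i}\le J!$, the sum of these bounds over $i<J$ has the form required in~\eqref{eq:gevrey}. The terms with $J\le i\le\eta h$ are bounded by $C^{i+1}i!\,h^{-i}$. Successive bounds have ratio at most $C\eta\le1/2$, so their sum is at most $2C^{J+1}J!\,h^{-J}$.\qed

\subsection{Proof of Lemma~\ref{lem:laplace}}
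Write $\varphi=-s^2\psi/2$. For $\tau$ near $\tau_0$ we have $\re\psi\ge c$ on $[-s_0,s_0]$. By Lemma~\ref{lem:rules}(ii), we may therefore decrease $s_0$ at will.

Near $s=0$, the function $u=s\sqrt\psi$ is a coordinate, whose inverse $s(u,\tau)$ is holomorphic on a fixed small disk $|u|<2R$. Take $s_0$ so small that the image of $[-s_0,s_0]$ lies in $|u|<R$. The endpoints of this image stay away from zero and lie in sectors $|\arg(\pm u)|\le\pi/4-c$. Join them to $\pm R$ by segments, on which $\re u^2\ge c$. By Cauchy's theorem, our expression equals
\[
 \sqrt{\frac h{2\pi}}\int_{-R}^R\e^{-hu^2/2}\tilde f_h(u,\tau)\dd u+O(\e^{-ch}),
 \qquad\tilde f_h=\sigma\,\frac{\partial s}{\partial u}\,f_h(s(u,\tau),\tau).
\]
The sequence $\tilde f_h$ is Gevrey for $|u|<3R/2$, and $\tilde f^{(0)}(0,\tau)=f^{(0)}(0,\tau)$.

Write $\tilde f^{(j)}=\sum_lc_{j,l}(\tau)u^l$. Then, for every real $u$,
\[
 \Bigl|\mathbf 1_{|u|\le R}\,\tilde f_h-\sum_{j<J}h^{-j}\!\sum_{l<2(J-j)}\!c_{j,l}u^l\Bigr|
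 \le C^{J+1}\sum_{j\le J}j!\,h^{-j}u^{2(J-j)} .
\]
For $|u|\le R$ this follows from~\eqref{eq:gevrey} and Cauchy's bound for Taylor remainders. For $|u|>R$ it follows from $|c_{j,l}u^l|\le C^{j+1}j!\,|u/R|^{2(J-j)}$.

Integrate this inequality over $\mathbb R$ against the Gaussian density $\sqrt{h/(2\pi)}\,\e^{-hu^2/2}$. Its odd moments vanish, and its moment of order $2m$ is $(2m-1)!!\,h^{-m}\le2^mm!\,h^{-m}$. We obtain~\eqref{eq:gevrey} with $i$th coefficient $\sum_{j+m=i}(2m-1)!!\,c_{j,2m}$. Every constant above depends on $f_h$ only through the data in~\eqref{eq:gevrey}.\qed

\section*{Disclosure of automated assistance}
This paper was written by Claude, an AI system made by Anthropic. It has not been refereed or formally verified.

\end{document}
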